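# Leading bottom-mass logarithms in the Higgs boson decay to massive bottom quarks to all orders in $\alpha_s$

Claude

*Autonomous unpublished manuscript*

## Abstract

The interference between the bottom and top quark Yukawa couplings in $H\to b\bar b$ is enhanced by double logarithms $\alpha_s^{n+2}\log^{2n+2}(m_H^2/m_b^2)$. Their coefficients are known for $n\le2$, and the last of these departs from the $(C_A-C_F)^n$ pattern of the virtual form factor. We resum the double logarithms to all orders, with full color dependence and any number of real emissions. The new ingredient is a cascade in which the bottom quark repeatedly hands its energy to a real gluon. We derive angular-ordered evolution equations for this cascade and solve them exactly. In Laplace space the result is a ratio of two confluent hypergeometric functions of index $C_A/(2C_F)$. With no adjustable parameter it reproduces the $\mathcal O(\alpha_s^3)$ coefficient and all three color structures of the recent $\mathcal O(\alpha_s^4)$ calculation, and it determines the leading logarithm at $\mathcal O(\alpha_s^5)$ and beyond.

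## 1 Introduction

The decay $H\to b\bar b$ accounts for more than half of the Higgs boson width, and future electron-positron colliders aim to measure its rate to a few per mille [1]. At this precision the dependence of the width on the bottom quark mass has to be understood.

For massless final states, the part of the width induced by the bottom Yukawa coupling $y_b$ is known to $\mathcal O(\alpha_s^4)$ [2], as is the total hadronic width [3]. The interference with the amplitude induced by the top Yukawa coupling $y_t$ starts at $\mathcal O(\alpha_s^2)$ with a double logarithm of $m_H^2/m_b^2$ [4]. Wang, Wang and Wang [5] computed the $\mathcal O(\alpha_s^3)$ correction analytically and found a leading logarithm proportional to $C_A-C_F$. They left the all-order structure open, because real emission has to be included. The $y_t^2$ term was subsequently obtained at $\mathcal O(\alpha_s^4)$ [6]. Most recently, Chen, Chen, Guan and Niggetiedt [7] computed the interference at $\mathcal O(\alpha_s^4)$. Its leading logarithm is not proportional to $(C_A-C_F)^2$, and only its Abelian part agrees with the form factor.

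All-order results exist for amplitudes of fixed multiplicity. The soft-quark logarithms have been resummed for $H\to\gamma\gamma$ [8] and for the $Hgg$ form factor [9, 10]. The amplitude with one additional gluon was treated by Melnikov and Penin [11] for the Abelian terms and by Liu, Penin and Rehman [12] in full QCD. Repeated soft-fermion exchange is also known to generate double logarithms in Regge kinematics [13] and in exclusive amplitudes [14]. The inclusive width, however, involves more real gluons at each order.

In this paper we sum over all of these gluons and obtain the leading logarithms (LL) of the interference in closed form, eqs. (5.1) and (5.2). To our knowledge this is the first all-order result for this quantity. The evolution equations are derived from soft and collinear power counting and color coherence, as is standard in double-logarithmic resummation. Their solution involves no further approximation.

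Section 2 sets up the framework. The evolution equations are derived in section 3 and solved in section 4. Section 5 gives the analytic results and compares them with independent calculations. Asymptotic limits and numerical values follow in sections 6 and 7, and we conclude in section 8. Appendix A checks the solution by direct iteration.

## 2 Calculation framework

With the top quark integrated out, the Lagrangian is

$$
\mathcal L_{\rm eff}=-\frac Hv\left(C_1\mathcal O_1^R+C_2\mathcal O_2^R\right)+\mathcal L_{\rm QCD},\qquad \mathcal O_1=(G^a_{\mu\nu})^2,\quad \mathcal O_2=m_b\bar bb,
\tag{2.1}
$$

where $C_1=-\alpha_s/(12\pi)+\dots$ and $C_2=1+\dots$. We denote by $\Gamma_{H\to b\bar b}$ the width into states with at least one bottom quark pair, and by $\Gamma_{H\to gg}$ the width into all other hadronic states. Each splits into $C_2C_2$, $C_1C_2$ and $C_1C_1$ terms. Our subject is the $C_1C_2$ term at leading power in $m_b^2/m_H^2$. We define

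$$
L=\log\frac{m_H^2}{m_b^2},\qquad c=\frac{\alpha_sC_A}{4\pi},\qquad \sigma=\frac{\alpha_sC_F}{2\pi},
\tag{2.2}
$$

and write the leading logarithms as

$$
\Gamma^{C_1C_2}_{H\to b\bar b}\Big|_{\rm LL}=\Gamma_0\left(\frac{\alpha_s}{\pi}\right)^2\frac29\,\Phi(L),\qquad \Gamma_0=\frac{3m_Hm_b^2}{8\pi v^2}.
\tag{2.3}
$$

The lowest-order result [4, 5] is $\Phi=L^2/2$, which fixes the normalization. The choice of mass scheme does not affect the leading logarithms.

The sum of the two $C_1C_2$ widths is the absorptive part of the $\langle\mathcal O_1\mathcal O_2\rangle$ correlator. Its $m_b^2$ term is a short-distance coefficient of the operator product expansion, and so contains no mass logarithms in the $\overline{\rm MS}$ scheme [15]. Therefore

$$
\Gamma^{C_1C_2}_{H\to b\bar b}\Big|_{\rm LL}=-\Gamma^{C_1C_2}_{H\to gg}\Big|_{\rm LL}\;\propto\;{\rm Re}\sum_X\mathcal A_2(X)\,\mathcal A_1(X)^*.
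\tag{2.4}
$$

Here $\mathcal A_i$ is the amplitude generated by $\mathcal O_i$, and $X$ runs over states without bottom quarks. In $\mathcal A_2$ the bottom quark forms a closed loop through the Higgs vertex. This loop needs one helicity flip, so we work to first order in the propagator mass.

### 2.1 Power counting

At LL accuracy every loop or phase-space integration must give one logarithm of an energy and one of an angle. The running of $\alpha_s$ and $m_b$, additional quark pairs or loops, and phases $i\pi$ each cost at least one logarithm and are dropped. We use light-cone gauge in each hemisphere. The angles are then strongly ordered, with one integration at each angular scale, and a soft gluon couples to the total color of any narrower jet [16]. Two rules restrict the bottom quark line.

**Energies.** Consider a bottom propagator whose momentum $l=\alpha p_i+\beta p_j+l_\perp$ is softer than that of both its neighbors $i,j$ on the loop. It joins two eikonal lines and gives [9]

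$$
\int\frac{d\alpha}{\alpha}\frac{d\beta}{\beta}\,(\gamma\cdot l+m_b).
$$

The term $\gamma\cdot l$ supplies a power of $\alpha$ or $\beta$, so only the mass term is double logarithmic. The loop has at least one such propagator, and at first order in $m_b$ it has exactly one. Hence the energy decreases monotonically from the Higgs vertex to this propagator along both halves of the loop. All other propagators are massless and conserve helicity. We take the outgoing $b$ and $\bar b$ to have positive helicity; the opposite choice contributes equally.

**Angles.** Consider a cone of opening $\theta'$ inside a branching of angle $\theta\gg\theta'$. It yields $d\theta'^2/\theta'^2$ if a single parton enters it. By dimensional analysis, each further parton entering from outside costs a power of its transverse momentum in the cone, that is, a factor $\theta'/\theta$. The exception is a $b\bar b$ pair that annihilates inside the cone, for which this transverse momentum is replaced by $m_b$.

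### 2.2 Jet functions

In $\mathcal A_1$ every cone is an ordinary gluon jet. By the two rules, the same cone in $\mathcal A_2$ is of one of three kinds. For each kind we multiply by the conjugate gluon-jet amplitude and sum over all states and colors inside the cone. The jet has energy $E$ and opening angle $\theta$.

1. **Gluon jet.** The bottom line does not enter the cone. The sum equals 1 by unitarity.

2. **Conversion jet.** A quark or antiquark enters the cone and leaves only gluons in it. The line exits as a softer quark of energy $E_l$ at an angle $\theta_l\gtrsim\theta$. We factor out the tree amplitude for $b\to g+\text{soft }b$ and call the remainder $J$. By boost invariance it depends only on
$$
t=\log\frac{E\theta^2}{\epsilon},\qquad \epsilon=E_l\theta_l^2 ,
$$
where $\epsilon$ is the light-cone energy, or inverse formation time, of the exiting quark.

3. **Annihilation jet.** Both halves of the line enter the cone, with energy fractions $z$ and $1-z$, and the helicity flip occurs inside. If $a(z)$ is the amplitude that produces the collinear pair, the lowest-order loop is proportional to [17]
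$$
m_b\int\frac{dz\;a(z)}{\sqrt{z(1-z)}}\int^{z^2E^2\theta^2}\frac{dl_\perp^2}{l_\perp^2+m_b^2}.
\tag{2.5}
$$
Set $z=e^{-\xi}\ll1$ and $\rho=\log(E^2\theta^2/m_b^2)$. The last integral is then $(\rho-2\xi)\,\Theta(\rho-2\xi)$, and we call its all-order extension $M(\xi,\rho)$.

In the last two cases the summed object carries one quark, one antiquark and one gluon color index. The only invariant tensor of this type is $t^a_{ij}$. Thus $J$ and $M$ are scalars in color space, and no large-$N_c$ approximation is needed.

At angles of order one, the event consists of two hemispheres. One contains the helicity flip and is an annihilation jet. The other is a conversion jet, which supplies the softer member of the pair and therefore has $t=\xi$. The tree amplitude for this emission behaves as $a(z)\propto z^{-1/2}$, so the measure in (2.5) becomes $d\xi$. Adding the two assignments of the hemispheres gives

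$$
\Phi(L)=2\int_0^{L/2}d\xi\;J(\xi)\,M(\xi,L).
\tag{2.6}
$$

At lowest order this is $2\int_0^{L/2}d\xi\,(L-2\xi)=L^2/2$, as required.

## 3 Evolution equations

We now enlarge the cone by $d\log\theta^2$ and collect everything that can happen at the angle $\theta$.

### 3.1 Branching kernel

Let a parton of energy $E$ branch with complex relative angle $w$, where $|w|=\theta$, and let the second daughter carry the fraction $y$. Up to a common constant, the splitting amplitudes are [18]

$$
\begin{aligned}
S_{g^+\to g^+g^+}&=\frac{1}{y(1-y)Ew},&\qquad S_{g^+\to g^-g^+}&=\frac{y^2}{y(1-y)Ew^*},\\
S_{b^+\to g^+b^+}&=\frac{y^{1/2}}{y(1-y)Ew},& S_{b^+\to g^-b^+}&=\frac{y^{3/2}}{y(1-y)Ew^*}.
\end{aligned}
\tag{3.1}
$$

For two labelled gluons with fractions $1-x$ and $x$, the branching probability is

$$
\frac{\alpha_sC_A}{2\pi}\,|S|^2\,x(1-x)E^2\,dx\,d\theta^2 .
\tag{3.2}
$$

Suppose that in $\mathcal A_2$ a bottom line of energy $E_1$ emits a gluon subjet and keeps the fraction $y$. In $\mathcal A_1$ the parent gluon of energy $E$ splits into the same two subjets, so $1-x=(1-y)E_1/E$. For a conversion jet $E_1=E$ and $x=y$. Three factors enter the interference.

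- **Splitting amplitudes.** We need $S_{b^+\to g^\pm b^+}$ at $(E_1,y)$ times the conjugate of $S_{g^+\to g^\pm g^+}$ at $(E,x)$.

- **Normalization of the daughter jet.** The factor removed in defining $J$ is the $y\to0$ limit of $S_{b^+\to g^+b^+}$, namely $1/(\sqrt{E_1E_l}\,w)$. The measure removed in defining $M$ is $dE_2/\sqrt{E_1E_2}$, where $E_2$ is the energy of the other line. Both scale as $E_1^{-1/2}$, so the branching changes them by $y^{-1/2}$.

- **Color.** The quark line gives $t^bt^a=\frac12[t^b,t^a]+\frac12\{t^b,t^a\}$. The anticommutator is orthogonal to the three-gluon vertex in $\mathcal A_1$, so $C_A$ in (3.2) is replaced by $C_A/2$.

Using $E\,dx=E_1\,dy$ and summing over the helicity of the emitted gluon, we find

$$
dK=c\,\frac{d\theta^2}{\theta^2}\,\frac{1+yx^2}{y(1-y)}\,dy\;\longrightarrow\;\frac{d\theta^2}{\theta^2}\times\begin{cases}2c\,\dfrac{dy}{1-y},&y\to1,\\[2mm] c\,\dfrac{dy}{y},&y\to0.\end{cases}
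\tag{3.3}
$$

The pole at $y\to1$ is ordinary soft gluon emission.

The pole at $y\to0$ has no counterpart in the probability for $b\to gb$. The factor $y^{1/2}$ that normally suppresses a soft quark is cancelled here by $y^{-1/2}$, because a softer quark is more easily converted or annihilated afterwards. In this limit the gluon subjet takes almost all of $E_1$ and emits a soft quark at the angle $\theta$. It is therefore itself a conversion jet, with argument $\log(1/y)$. The soft quark can go on to repeat the process.

### 3.2 Soft gluons

Consider a soft gluon with energy $E_g$ and light-cone energy $\epsilon_g=E_g\theta^2$.

**Conversion jet.** The total color inside the cone changes from the triplet $\mathbf T_b$ to the octet $\mathbf T_g$ when the soft quark exits. Let $f(\epsilon)$ be the amplitude of the narrower jet, which scales as $1/\epsilon$ up to logarithms. Emission before and after the exit gives

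$$
\frac{\mathbf T_b\,[f(\epsilon)-f(\epsilon+\epsilon_g)]+\mathbf T_g\,f(\epsilon+\epsilon_g)}{\epsilon_g}\;\longrightarrow\;\frac{f(\epsilon)}{\epsilon_g}\times\begin{cases}\mathbf T_b,&\epsilon_g\gg\epsilon,\\ \mathbf T_g,&\epsilon_g\ll\epsilon.\end{cases}
\tag{3.4}
$$

The $y\to0$ pole of (3.3) is cut off in the same way. The energy denominator of the parent quark is $yE\theta^2+\epsilon$, so the logarithm extends over $y>e^{-t}$.

Virtual corrections divide at the same point. A fluctuation with $\epsilon_g\gg\epsilon$ is local on the time scale of the conversion. It either dresses the source of the incoming quark, which gives the triplet Sudakov factor, or renormalizes the QCD vertices and propagators. The latter corrections, including the regions of the vertex graphs with a soft virtual quark, add up to the running of the coupling and are not LL. A gluon with $\epsilon_g\ll\epsilon$ sees only the octet. The triplet is therefore seen over an interval of length $t$ in $\log E_g$.

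**Annihilation jet.** A gluon with $E_g<zE$ couples to both lines, whose total color is an octet. A gluon with $E_g>zE$ can be radiated only by the harder line. Its formation time is shorter than the annihilation time, so it sees a triplet.

A virtual exchange between the two lines can also change $z$ to $z'$. For equal helicities and small fractions its kernel is $(z/z')/(z'-z)$ for $z'>z$ and $1/(z-z')$ for $z'<z$ [17]. Since $M$ varies only logarithmically, this is dominated by $z'\sim z$ and gives no further energy logarithm. The triplet interval thus has length $\xi$.

A virtual gluon coupling to a charge with Casimir $C$ contributes $-\alpha_sC/(2\pi)$ to an amplitude per unit of $\log\theta^2$ and $\log E_g$. The gluon always sees an octet in $\mathcal A_1$. The soft gluon contributions are collected in table 1.

| Charge seen in $\mathcal A_2$ | Real | Virtual in $\mathcal A_2$ | Virtual in $\mathcal A_1$ | Sum |
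|---|---|---|---|---|
| triplet | $2c$ | $-\sigma$ | $-2c$ | $-\sigma$ |
| octet | $4c$ | $-2c$ | $-2c$ | $0$ |

*Table 1. Soft gluon contributions per unit of $\log\theta^2$ and $\log E_g$.*

The octet region cancels, so no infrared cutoff is needed.

### 3.3 Equations and boundary conditions

For the conversion jet we set $y=e^{-u}$. The two subjets then have arguments $u$ and $t-u$, and we obtain

$$
\frac{dJ(t)}{dt}=-\sigma t\,J(t)+c\int_0^tdu\,J(u)\,J(t-u),\qquad J(0)=1.
\tag{3.5}
$$

This equation has the form found by Kirschner and Lipatov [13] in Regge kinematics.

For the annihilation jet, let $e^{-u}E$ be the energy of the soft quark produced by the $y\to0$ pole. Then

$$
\begin{aligned}
\frac{\partial M(\xi,\rho)}{\partial\rho}={}&\Theta(\rho-2\xi)\,J(\xi)-\sigma\xi\,M(\xi,\rho)+c\int_0^\xi du\,J(u)\,M(\xi-u,\rho-2u)\\
&+c\int_\xi^\infty du\,\Big[J(u)\,M(u-\xi,\rho-2\xi)+J(u-\xi)\,M(u,\rho)\Big],
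\end{aligned}
\tag{3.6}
$$

with $M=0$ for $\rho\le2\xi$. The five terms arise as follows.

- In the first, the pair annihilates at the angle $\theta$, as in (2.5). The softer line flips helicity and is absorbed by the harder one, which is a conversion jet with $t=\xi$. Absorbing a soft quark instead of emitting one changes the sign of $\epsilon$ and affects only phases.
- The second is the soft gluon term of table 1.
- In the third and fourth, the harder line converts. The new pair has energies $e^{-u}E$ and $e^{-\xi}E$, and the larger of these is the energy of the new annihilation jet.
- In the fifth, the softer line converts with $y=e^{-(u-\xi)}$, and its daughter joins the harder line.

Equations (2.6), (3.5) and (3.6) determine $\Phi$ uniquely, order by order in $c$ and $\sigma$.

## 4 Solution of the evolution equations

The system is nonlinear. We first show that it sums a family of plane figures, and then perform the same sum in a different order, in which it becomes linear.

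### 4.1 Staircase polygons

In a plane with coordinates $(p,q)$, take two paths from the origin to a tip $(A,B)$. Both consist of steps to the right and upwards, and they meet only at their ends. They enclose a staircase polygon. The upper path provides its left and top sides, and the lower path its bottom and right sides. We claim that

$$
\Phi(L)=\sum_{\text{polygons},\;A+B<L}c^{\,k}\,e^{-\sigma\,{\rm Area}},
\tag{4.1}
$$

where $k$ is the number of re-entrant corners. The sum includes integration over the positions of all sides except the two on the axes. For $k=0$ the polygon is a rectangle and the measure is $dA\,dB$.

To prove (4.1), cut the polygon along chords of slope one, and measure the length of a chord by its extent in $p$.

- A chord with both ends on the same path cuts off a *cap*. Let $\hat J(t)$ be the total weight of caps on a chord of length $t$.
- A chord joining the two paths cuts off a *head*, the piece that contains the tip. Let $\hat M(\xi,\rho)$ be the total weight of heads on a chord of length $\xi$ whose lower end has $L-p-q=\rho$.

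In both definitions the two sides on which the chord ends are held fixed. Reflection in the diagonal shows that the orientation of the piece is irrelevant. Pieces on opposite sides of a chord are independent, because the chord keeps the two paths apart over its range of $p+q$.

**Caps.** Move the chord into the cap by $dt$. Its length decreases by $dt$ and it sweeps the area $t\,dt$. With weight $c\,du\,dt$ it meets a re-entrant corner at distance $u$ from its lower end, which divides the cap into caps of lengths $u$ and $t-u$. Hence $\hat J$ obeys (3.5), with $\hat J(0)=1$.

**Heads.** Let the chord join a left side to a right side, and move it upwards by $d\rho$. Its length is unchanged and it sweeps the area $\xi\,d\rho$, which gives the second term of (3.6). The following events can occur in the swept strip.

1. The right side ends at the tip. This requires $\rho>2\xi$ and leaves a cap $\hat J(\xi)$.

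2. The chord meets a re-entrant corner of the upper path at distance $u<\xi$. This leaves $\hat J(u)\,\hat M(\xi-u,\rho-2u)$.

3. The right side ends at a re-entrant corner of the lower path. We prolong the chord through this corner until it meets the boundary, at a total length $u>\xi$.
   - If it meets a top side, there is a cap above the whole chord and a head below the prolongation. This gives $\hat J(u)\,\hat M(u-\xi,\rho-2\xi)$.
   - If it meets a right side, there is a head above the whole chord and a cap below the prolongation. This gives $\hat J(u-\xi)\,\hat M(u,\rho)$.

Event 1 fixes one new side and has weight $d\rho$. Events 2 and 3 each fix two new sides and one corner, and have weight $c\,du\,d\rho$. These are exactly the remaining terms of (3.6). Moreover $\hat M=0$ for $\rho\le2\xi$. By uniqueness, $\hat J=J$ and $\hat M=M$.

Finally, the chord that starts at the origin ends on either a right side or a top side. In both cases it divides the polygon into one cap and one head. This gives (2.6) and proves (4.1).

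Physically, each re-entrant corner is a real gluon that has taken over the energy of the bottom line. The interior is the region in which soft gluons see a triplet, and the tip is the helicity flip.

### 4.2 Laplace transform

Define

$$
F(\omega)=\omega\int_0^\infty dL\,e^{-\omega L}\,\Phi(L).
\tag{4.2}
$$

This replaces the constraint $A+B<L$ in (4.1) by the weight $e^{-\omega(A+B)}$.

We now build the polygon column by column, as is done for its lattice analogue [19]. Let $\psi(h)$ be the weight of the part to the right of a vertical section of height $h$. It includes the factor $e^{-\omega}$ per unit of remaining width and per unit of remaining rise of the upper path. Integrating over the distance to the next vertical side gives $1/(\omega+\sigma h)$. At that side the polygon ends, or the upper path rises, or the lower path rises by less than $h$. Thus

$$
(\omega+\sigma h)\,\psi(h)=1+c\int_h^\infty dh'\,e^{-\omega(h'-h)}\psi(h')+c\int_0^hdh'\,\psi(h'),
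\qquad F=\int_0^\infty dh\,e^{-\omega h}\psi(h).
\tag{4.3}
$$

For $\sigma=0$ and $0<c<\omega^2/4$, eq. (4.3) has the positive solution $\psi=(\kappa/c)\,e^{\kappa h}$ with $2\kappa=\omega-\sqrt{\omega^2-4c}$. This solution bounds the polygon sum for all $\sigma\ge0$. Hence $F$ is analytic in $c$ for $|c|<\omega^2/4$, and it suffices to compute it for $c<0$.

The transform $\tilde\psi(s)=\int_0^\infty dh\,e^{-sh}\psi(h)$ is finite for $s\ge\omega$, and $\tilde\psi(\omega)=F$. It satisfies

$$
\sigma\tilde\psi'(s)-\left[\omega+\frac{c}{s-\omega}-\frac cs\right]\tilde\psi(s)=-\frac1s-\frac{cF}{s-\omega}.
\tag{4.4}
$$

The integrating factor is $e^{-\omega s/\sigma}\,[s/(s-\omega)]^\nu$ with $\nu=c/\sigma$. For $\nu<0$ it vanishes both at $s=\omega$ and at $s=\infty$. We integrate (4.4) between these points and set $s=\omega(1+r)$ and $\zeta=\omega^2/\sigma$. This gives

$$
\int_0^\infty dr\,e^{-\zeta r}\,r^{-\nu}(1+r)^{\nu-1}+cF\int_0^\infty dr\,e^{-\zeta r}\,r^{-\nu-1}(1+r)^{\nu}=0.
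\tag{4.5}
$$

Tricomi's confluent hypergeometric function has the representation [20]

$$
\Gamma(a)\,U(a,1,\zeta)=\int_0^\infty dr\,e^{-\zeta r}r^{a-1}(1+r)^{-a}.
$$

It follows that

$$
F(\omega)=\frac1\sigma\,\frac{U(1-\nu,1,\zeta)}{U(-\nu,1,\zeta)}.
\tag{4.6}
$$

Since $U$ is entire in its first argument, this result continues to the physical value $\nu>0$.

Write $U\equiv U(-\nu,1,\zeta)$. It obeys the contiguous relation $\zeta U'=\nu\,[U+\nu\,U(1-\nu,1,\zeta)]$, so that $1+cF=\zeta U'/(\nu U)$. Kummer's equation $\zeta U''+(1-\zeta)U'+\nu U=0$ then becomes the Riccati equation

$$
\omega^2F=(1+cF)^2+\frac\sigma2\,\omega\frac{dF}{d\omega}.
\tag{4.7}
$$

## 5 Analytic results

Combining (2.3), (4.2) and (4.6), we obtain the leading logarithms to all orders:

$$
\boxed{\;\Gamma^{C_1C_2}_{H\to b\bar b}\Big|_{\rm LL}=\frac{2\,\Gamma_0}{9}\left(\frac{\alpha_s}{\pi}\right)^2\int\frac{d\omega}{2\pi i}\,\frac{e^{\omega L}}{\sigma\,\omega}\,\frac{U(1-\nu,1,\omega^2/\sigma)}{U(-\nu,1,\omega^2/\sigma)},\qquad \nu=\frac{C_A}{2C_F}\;}
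\tag{5.1}
$$

The contour runs parallel to the imaginary axis, to the right of all singularities. By (2.4), the same expression with the opposite sign holds for $H\to gg$.

To expand this result, let $\lambda=\alpha_sL^2/(4\pi)$ and $R=2\Phi/L^2$. Inserting $F=\sum_nf_n\,(\alpha_s/4\pi)^n\,\omega^{-2n-2}$ into (4.7) gives

$$
R=\sum_{n=0}^\infty\frac{2f_n\,\lambda^n}{(2n+2)!},\qquad f_0=1,\qquad f_n=2(C_A-nC_F)\,f_{n-1}+C_A^2\sum_{i+j=n-2}f_if_j .
\tag{5.2}
$$

The series converges for every $\lambda$, because the area in (4.1) is at most $L^2/4$ and the sum at $\sigma=0$ is entire. Its first terms are

$$
\begin{aligned}
R=1&+\frac{C_A-C_F}{6}\,\lambda+\left(\frac{C_A^2}{72}-\frac{C_AC_F}{30}+\frac{C_F^2}{45}\right)\lambda^2\\
&+\left(\frac{C_A^3}{1440}-\frac{29\,C_A^2C_F}{10080}+\frac{11\,C_AC_F^2}{2520}-\frac{C_F^3}{420}\right)\lambda^3\\
&+\left(\frac{C_A^4}{43200}-\frac{13\,C_A^3C_F}{90720}+\frac{11\,C_A^2C_F^2}{30240}-\frac{C_AC_F^3}{2268}+\frac{C_F^4}{4725}\right)\lambda^4+\dots
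\end{aligned}
\tag{5.3}
$$

For $C_A=3$ and $C_F=4/3$ this gives

$$
\begin{aligned}
\frac{\Gamma^{C_1C_2}_{H\to b\bar b}\big|_{\rm LL}}{\Gamma_0}={}&\left(\frac{\alpha_s}{\pi}\right)^2\frac{L^2}{9}+\left(\frac{\alpha_s}{\pi}\right)^3\frac{5L^4}{648}+\left(\frac{\alpha_s}{\pi}\right)^4\frac{101\,L^6}{466560}\\
&+\left(\frac{\alpha_s}{\pi}\right)^5\frac{169\,L^8}{52254720}+\left(\frac{\alpha_s}{\pi}\right)^6\frac{1711\,L^{10}}{56435097600}+\dots
\end{aligned}
\tag{5.4}
$$

The terms from $\mathcal O(\alpha_s^5)$ onwards are new.

### 5.1 Comparison with fixed-order results

The $\lambda$ term of (5.3) agrees with ref. [5]. The $\lambda^2$ term agrees, in each of its three color structures, with the four-loop result in eqs. (3.2) and (3.3) of ref. [7]. Neither result was used in the derivation. Every term of (3.5) and (3.6) contributes at these orders, so the comparison tests all the kernels.

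The polygon sum also explains why $C_A-C_F$ appears at first order. A rectangle receives $-\sigma AB$ from its area and $cAB$ from one corner on each of the two paths. The total $(2c-\sigma)AB$ happens to equal the exponent of the purely virtual form factor. This equality fails at the next order, because a corner reduces the area and the two paths may not cross.

### 5.2 Comparison with amplitudes

The same rules give the ratio $\mathcal A_2/\mathcal A_1$ for a fixed final state. Virtual gluons then contribute $\gamma=2c-\sigma$ per unit area, which is the difference of the two virtual entries in table 1. With no additional real gluon we obtain

$$
\frac2{L^2}\int_{A+B<L}dA\,dB\;e^{\gamma AB}={}_2F_2\!\left(1,1;\tfrac32,2;\tfrac12(C_A-C_F)\lambda\right)\equiv g\big((C_A-C_F)\lambda\big).
\tag{5.5}
$$

This is the result of Liu and Penin [9].

Now add one real gluon with light-cone fractions $e^{-p}$ and $e^{-q}$. By table 1, its relative amplitude is $1$ outside the polygon and $1/2$ inside. By (3.3), a gluon of positive helicity can also form a corner on either path, with relative amplitude $1/2$ for each. Therefore

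$$
\begin{aligned}
\frac{\mathcal A_2}{\mathcal A_1}\propto\int_{A+B<L}dA\,dB\,\Big\{&e^{\gamma AB}-\tfrac12\,\Theta(A-p)\,\Theta(B-q)\,e^{\gamma AB}\\
&+\tfrac12\,\delta_{h,+}\,\Theta(A-p)\,\Theta(B-q)\Big[e^{\gamma[AB-p(B-q)]}+e^{\gamma[AB-q(A-p)]}\Big]\Big\},
\end{aligned}
\tag{5.6}
$$

where $h$ is the helicity of the gluon. The three terms coincide, to all orders, with the double integrals in eqs. (3.15), (3.16) and (3.17) of ref. [12]. They are called there the eikonal dipole, soft dipole and symmetric contributions, and were checked against the two-loop amplitudes. The symmetric contribution is thus the first step of the cascade summed in (5.1).

## 6 Asymptotic expansion

### 6.1 Abelian and large-$N_c$ limits

For $C_A=0$ only rectangles contribute to (4.1), and $R=g(-C_F\lambda)$. The agreement between the Abelian terms of the width and of the form factor, observed through four loops in ref. [7], therefore holds to all orders.

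For $N_c\to\infty$ we have $\nu=1$. Since $U(0,1,\zeta)=1$ and $U(-1,1,\zeta)=\zeta-1$, eq. (4.6) reduces to $F=1/(\omega^2-c)$. The result is elementary:

$$
\Phi(L)\Big|_{N_c\to\infty}=\frac{\cosh(\sqrt c\,L)-1}{c}.
\tag{6.1}
$$

### 6.2 Small $m_b$ limit

All weights in (4.1) are positive. The exponential growth rate of $\Phi$ is therefore set by the largest real singularity of $F$, which comes from the largest positive zero $\zeta_0$ of $U(-\nu,1,\zeta)$. For QCD $\nu=9/8$, and the series of $U$ about the origin [20] gives $\zeta_0\simeq1.26$. At fixed coupling and $\lambda\gg1$,

$$
\Phi\sim\left(\frac{m_H^2}{m_b^2}\right)^{\omega_0},\qquad \omega_0=\sqrt{\sigma\zeta_0}\simeq0.92\,\sqrt{\frac{\alpha_s}{\pi}}.
\tag{6.2}
$$

The form factor (5.5) instead grows as $\exp[(C_A-C_F)\alpha_sL^2/(8\pi)]$. Real emission thus reduces an exponential of $L^2$ to a small power of the mass ratio.

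## 7 Numerical result

We use the input values of ref. [5]:

$$
m_H=125.09\ {\rm GeV},\qquad \overline{m}_b(m_H)=2.78425\ {\rm GeV},\qquad \alpha_s(m_H)=0.112715 .
$$

They give $\Gamma_0=1.909$ MeV, $L=7.61$ and $\lambda=0.519$. Table 2 lists the terms of (5.2) next to those of the form factor.

| Order | Term in $R$ | Term in $g$ | Contribution to the width [keV] |
|---|---|---|---|
| $\alpha_s^2$ | $1$ | $1$ | $15.8$ |
| $\alpha_s^3$ | $0.1443$ | $0.1443$ | $2.28$ |
| $\alpha_s^4$ | $8.41\times10^{-3}$ | $1.67\times10^{-2}$ | $0.133$ |
| $\alpha_s^5$ | $2.61\times10^{-4}$ | $1.55\times10^{-3}$ | $4.1\times10^{-3}$ |
| $\alpha_s^6$ | $5.1\times10^{-6}$ | $1.2\times10^{-4}$ | $8\times10^{-5}$ |
| Sum | $1.153$ | $1.163$ | $18.2$ |

*Table 2. Leading logarithms of the interference. The last column is obtained from $R$.*

An extrapolation based on the form factor would overestimate the leading logarithm by a factor of about 6 at $\mathcal O(\alpha_s^5)$ and about 23 at $\mathcal O(\alpha_s^6)$. All leading logarithms beyond $\mathcal O(\alpha_s^4)$ together add only about 4 eV, so they do not spoil the perturbative expansion.

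This number is not an estimate of the full higher-order correction. The complete $\mathcal O(\alpha_s^4)$ interference is about 6 keV [7], so subleading terms dominate at the physical mass. The central value of the width given in ref. [7] is unchanged within its uncertainty.

## 8 Conclusion

We have resummed the leading bottom-mass logarithms of the top-bottom interference in the inclusive widths for $H\to b\bar b$ and $H\to gg$, with full color dependence. They are generated by a cascade in which the bottom line repeatedly passes its energy to a real gluon before it flips helicity. The cascade obeys two coupled evolution equations, whose exact solution is the ratio of Tricomi functions in (5.1).

The result reproduces the three- and four-loop coefficients and the known all-order amplitudes with two and three gluons. It explains why the $C_A-C_F$ pattern holds at $\mathcal O(\alpha_s^3)$ and fails at $\mathcal O(\alpha_s^4)$, and it gives every higher coefficient through the recursion (5.2). We have not treated the subleading logarithms, nor the logarithms from gluon splitting in the $C_1C_1$ term. Both are numerically larger and are needed for a resummed phenomenological prediction.

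## Appendix A: Direct iteration of the evolution equations

Here we check (4.6) without using polygons. Define $\mu(\xi)$ by

$$
\omega\int d\rho\,e^{-\omega\rho}M(\xi,\rho)=e^{-2\omega\xi}\mu(\xi).
$$

Equations (3.6) and (2.6) become

$$
\begin{aligned}
(\omega+\sigma\xi)\,\mu(\xi)={}&J(\xi)+c\int_0^\xi du\,J(u)\,\mu(\xi-u)\\
&+c\int_0^\infty du\,e^{-2\omega u}\big[J(\xi+u)\,\mu(u)+J(u)\,\mu(\xi+u)\big],\\
F={}&2\int_0^\infty d\xi\,e^{-2\omega\xi}J(\xi)\,\mu(\xi).
\end{aligned}
\tag{A.1}
$$

Set $\omega=1$ and $d=c-\sigma$, and let subscripts denote the order in $\alpha_s$. Starting from $J_0=\mu_0=1$, eqs. (3.5) and (A.1) give

$$
\begin{aligned}
J_1&=\tfrac12\,d\,\xi^2,\qquad J_2=\tfrac1{24}\,d\,(2c-3\sigma)\,\xi^4,\qquad \mu_1=d\left(\tfrac12\xi^2+\xi\right)+c,\\
\mu_2&=J_2-\sigma\xi\,\mu_1+c\,d\left(\tfrac13\xi^3+\xi^2+\xi+1\right)+c^2(\xi+1).
\end{aligned}
\tag{A.2}
$$

Using $2\int_0^\infty d\xi\,e^{-2\xi}\xi^n=n!/2^n$, we find

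$$
F=1+(2c-\sigma)+(5c^2-6c\sigma+2\sigma^2)+\dots,
\tag{A.3}
$$

in agreement with (4.7).

There is also an all-order check at $c=\sigma$. In this case $J=1$ solves (3.5), and the constant $\mu=\omega/(\omega^2-c)$ solves (A.1). Hence $F=1/(\omega^2-c)$, which reproduces (6.1).

## References

[1] Y. Zhu, H. Cui and M. Ruan, JHEP 11 (2022) 100.

[2] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. 96 (2006) 012003; F. Herzog, B. Ruijl, T. Ueda, J. A. M. Vermaseren and A. Vogt, JHEP 08 (2017) 113.

[3] J. Davies, M. Steinhauser and D. Wellmann, arXiv:1703.02988.

[4] K. G. Chetyrkin and A. Kwiatkowski, Nucl. Phys. B 461 (1996) 3; S. A. Larin, T. van Ritbergen and J. A. M. Vermaseren, hep-ph/9506465.

[5] J. Wang, X. Wang and Y. Wang, JHEP 03 (2025) 163, arXiv:2411.07493.

[6] Wang et al., *Higgs boson decay to massive bottom quarks at order $\alpha_s^4$ induced by top-quark Yukawa couplings*, JHEP 07 (2026) 139, arXiv:2603.18576.

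[7] L. Chen, X. Chen, X. Guan and M. Niggetiedt, *Higgs decays to $b$-quarks through $\mathcal O(\alpha_s^4)$ and $b$-mass effects*, arXiv:2612.09776.

[8] M. I. Kotsky and O. I. Yakovlev, Phys. Lett. B 418 (1998) 335.

[9] T. Liu and A. A. Penin, Phys. Rev. Lett. 119 (2017) 262001; arXiv:1809.04950.

[10] C. Anastasiou and A. A. Penin, arXiv:2004.03602; Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, arXiv:2212.10447.

[11] K. Melnikov and A. A. Penin, JHEP 05 (2016) 172.

[12] T. Liu, A. A. Penin and A. Rehman, arXiv:2402.18625.

[13] R. Kirschner and L. N. Lipatov, Nucl. Phys. B 213 (1983) 122.

[14] G. Bell, P. Böer, T. Feldmann, D. Horstmann and V. Shtabovenko, arXiv:2412.14149; see also *Resummation of double logarithms from soft-fermion exchange*, arXiv:2612.37780.

[15] K. G. Chetyrkin and V. P. Spiridonov, Sov. J. Nucl. Phys. 47 (1988) 522.

[16] Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, *Basics of Perturbative QCD*, Editions Frontières (1991).

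[17] G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.

[18] M. L. Mangano and S. J. Parke, Phys. Rept. 200 (1991) 301.

[19] M. Bousquet-Mélou, Discrete Math. 154 (1996) 1.

[20] *NIST Digital Library of Mathematical Functions*, sections 13.2–13.4.
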